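\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^d}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bt}{B^{s,\tau}_{p,q}}
\newcommand{\bte}{B^{s_1,\tau_1}_{p_1,q_1}}
\newcommand{\btz}{B^{s_2,\tau_2}_{p_2,q_2}}
\newcommand{\sbt}{b^{s,\tau}_{p,q}}
\newcommand{\sbte}{b^{s_1,\tau_1}_{p_1,q_1}}
\newcommand{\sbtz}{b^{s_2,\tau_2}_{p_2,q_2}}

\begin{document}

\title{Limiting embeddings of Besov-type spaces on domains:\\ a short proof and the sharp condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

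\begin{abstract}
We give a short proof of the theorem of Gon\c{c}alves, Haroske and Skrzypczak on the limiting embedding $\id_\tau:\bte(\Omega)\hookrightarrow\btz(\Omega)$. Once the functions are expanded into wavelets, the result comes down to one elementary inequality between integral means and to the functions for which it is an equality. The argument works on every bounded open set $\Omega\subset\rn$. It also closes the gap between the sufficient and the necessary conditions on $q_1$ and $q_2$.
\end{abstract}

\section{Introduction}

The Besov-type spaces $\bt(\rn)$ arise from the Besov spaces by a localisation of Morrey type, which is governed by the parameter $\tau\ge0$. The scale contains the classical spaces ($\tau=0$) as well as $\mathrm{bmo}(\rn)$. Its theory is developed in the monograph of Yuan, Sickel and Yang \cite{YSY} and, in the language of hybrid spaces, in Triebel's book \cite{Tri}. Embeddings on $\rn$ were investigated by Yuan, Haroske, Skrzypczak and Yang \cite{YHSY}. For the related Besov-Morrey spaces we refer to Haroske and Skrzypczak \cite{HS12,HS13}.

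On a bounded domain $\Omega$, the behaviour of
\begin{equation}\label{emb}
\id_\tau:\bte(\Omega)\hookrightarrow\btz(\Omega)
\end{equation}
depends on a number $\gamma=\gamma(\tau_1,\tau_2,p_1,p_2)$, see \eqref{gamma} below. Gon\c{c}alves, Haroske and Skrzypczak showed in \cite{GHS21} that the embedding is compact for $s_1-s_2>d\gamma$ and fails for $s_1-s_2<d\gamma$. The limiting case $s_1-s_2=d\gamma$ is the subject of their main theorem in \cite[Theorem~4.9]{GHS}. Its proof uses a universal extension operator on Lipschitz domains, the embedding theorem of \cite{YHSY}, and separate computations for several ranges of the parameters. When $p_1<p_2$, a gap remains in some cases: $q_1\le\frac{p_1}{p_2}q_2$ is sufficient, while only $q_1\le q_2$ is shown to be necessary. More recently Haroske, Moura and Skrzypczak \cite{HMS} studied generalised Morrey smoothness spaces on smooth domains. For the Besov-type scale they characterise continuity completely when $p_1\ge p_2$.

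We prove a single criterion, Theorem~\ref{main}, from which \cite[Theorem~4.9]{GHS} can be read off. The only result we quote in its proof is the wavelet characterisation on $\rn$. No extension operator, earlier embedding theorem or regularity of $\partial\Omega$ is needed. The criterion shows that $q_1\le\frac{p_1}{p_2}q_2$ is the exact condition in the gap; we know of no earlier proof of its necessity. It also shows that one condition in \cite{GHS} needs a correction at the endpoint $p_2=\infty$, see Remark~\ref{endpoint}.

The ingredients have predecessors. Estimating $p_2$-th powers of coefficients by $p_1$-th powers and a uniform bound is the idea of Substeps~1.2 and~1.3 of the proof in \cite{GHS}, and the exponent $\min\{1,p_1/p_2\}$ also governs the Besov-Morrey results in \cite{HS13,HMS}. Test sequences with evenly distributed entries occur in \cite{HS12,GHS}. The localisation of wavelet series is standard, cf.\ \cite{HS13} and \cite[Lemma~3.10]{Liu}. What we add is a normalisation in which one estimate covers all cases, and a test sequence on a plain lattice in which the density of the non-zero entries is varied instead of their size.

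Section~\ref{prelim} contains the definitions and the wavelet characterisation. In Section~\ref{lim} we prove the criterion, compare it with \cite{GHS}, and note its counterpart on $\rn$.

\section{Preliminaries}\label{prelim}

We write $A\lesssim B$ if $A\le CB$ with a constant $C$ that depends only on the fixed parameters, the wavelets and $\Omega$. We put $a_+=\max\{a,0\}$, $1/\infty=0$ and $0^0=1$. For $k\in\mathbb Z$, let $\cQ_k$ consist of the cubes $Q_{k,m}=2^{-k}([0,1)^d+m)$, $m\in\mathbb Z^d$. Let $\cQ=\bigcup_k\cQ_k$, and write $j_P=k$ if $P\in\cQ_k$. For $0<p\le\infty$ the $p$-mean of a function $v$ over $P$ is
\[
M_p(v,P):=|P|^{-1/p}\,\|v\mid L_p(P)\|.
\]

\subsection{Besov-type spaces on $\rn$ and on domains}

Fix $\varphi_0,\varphi\in\mathcal S(\rn)$ such that $\widehat{\varphi_0}$ is supported in $\{|\xi|\le2\}$ and has no zero in $\{|\xi|\le\frac53\}$, while $\widehat\varphi$ is supported in $\{\frac12\le|\xi|\le2\}$ and has no zero in $\{\frac35\le|\xi|\le\frac53\}$. Put $\varphi_j=2^{jd}\varphi(2^j\cdot)$ for $j\in\mathbb N$.

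\begin{definition}
Let $s\in\mathbb R$, $\tau\ge0$ and $0<p,q\le\infty$.

(i) The space $\bt(\rn)$ consists of those $g\in\mathcal S'(\rn)$ for which
\[
\|g\mid\bt(\rn)\|:=\sup_{P\in\cQ}|P|^{-\tau}\Big\|\big\{2^{js}\|\varphi_j*g\mid L_p(P)\|\big\}_{j\ge(j_P)_+}\ \Big|\ \ell_q\Big\|<\infty .
\]

(ii) For open $\Omega\subset\rn$, the space $\bt(\Omega)$ consists of the restrictions $f=g|_\Omega\in\mathcal D'(\Omega)$ of all $g\in\bt(\rn)$. The quasi-norm of $f$ is the infimum of $\|g\mid\bt(\rn)\|$ over all such $g$.
\end{definition}

\subsection{Wavelet decomposition}

Let $\psi_0$ be a Daubechies scaling function on $\rn$ of tensor product type, with associated wavelets $\psi_1,\dots,\psi_{2^d-1}$. These functions are real, compactly supported and of class $C^N$, and the moments of the wavelets vanish up to order $N$. For $Q=Q_{j,m}$, $j\ge0$, put $\psi_{e,Q}(x)=\psi_e(2^jx-m)$, where $1\le e<2^d$, and where $e=0$ is also admitted if $j=0$. The functions $|Q|^{-1/2}\psi_{e,Q}$ form an orthonormal basis of $L_2(\rn)$.

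With a complex sequence $\lambda=\{\lambda_{e,Q}\}$ we associate the step functions
\[
\lambda_j:=\sum_{Q\in\cQ_j}\max_e|\lambda_{e,Q}|\,\chi_Q,\qquad j\ge0 .
\]
The space $\sbt$ is defined by the finiteness of
\begin{equation}\label{seqnorm}
\|\lambda\mid\sbt\|:=\sup_{P\in\cQ}|P|^{-\tau}\Big\|\big\{2^{js}\|\lambda_j\mid L_p(P)\|\big\}_{j\ge(j_P)_+}\ \Big|\ \ell_q\Big\| .
\end{equation}
In this normalisation the wavelet theorem of Liang, Sawano, Ullrich, Yang and Yuan \cite[Theorem~4.12]{LSUYY} takes the following form; see also \cite[Chapter~3]{Tri}.

\begin{proposition}[\cite{LSUYY}]\label{wav}
Let $s\in\mathbb R$, $\tau\ge0$, $0<p,q\le\infty$, and let $N$ be sufficiently large in terms of these parameters and $d$. Then
\[
g\mapsto\lambda(g):=\big\{|Q|^{-1}\langle g,\psi_{e,Q}\rangle\big\}_{e,Q}
\]
is an isomorphism of $\bt(\rn)$ onto $\sbt$. Its inverse is $\lambda\mapsto\sum_{e,Q}\lambda_{e,Q}\psi_{e,Q}$, with convergence in $\mathcal S'(\rn)$.
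\end{proposition}

\begin{remark}\label{local}
If $\supp\psi_{e,Q}\subset\Omega$, then $\lambda_{e,Q}(g)$ depends only on $g|_\Omega$. Since the wavelets are not $C^\infty$, we recall the reason. By \eqref{seqnorm} the coefficients of $g$ at level $j$ are $O(2^{j(d/p-s)})$. For $\eta\in C^N$ supported in a fixed compact set, only $O(2^{jd})$ of the numbers $\langle\psi_{e,Q},\eta\rangle$ at level $j$ are non-zero, and by the moment conditions they are $O(2^{-j(N+d)}\|\eta\mid C^N\|)$. So for $N>d/p-s$ the distribution $g$ has order at most $N$. Hence $\langle g,\psi_{e,Q}\rangle$ is the limit of the values of $g$ at mollifications of $\psi_{e,Q}$, and these eventually belong to $\mathcal D(\Omega)$.
\end{remark}

\section{Limiting embeddings}\label{lim}

From now on $\Omega\subset\rn$ is a non-empty bounded open set, and
\begin{equation}\label{range}
s_i\in\mathbb R,\quad 0<p_i,q_i\le\infty,\quad 0\le\tau_i\le\frac1{p_i}\quad(i=1,2),\qquad \tau_1+\tau_2>0 .
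\end{equation}
In this range the critical number of \cite{GHS21,GHS} is $\gamma=\max\{0,\gamma_1,\gamma_2\}$, where
\begin{equation}\label{gamma}
\gamma_1=\frac1{p_1}-\tau_1-\frac1{p_2}+\tau_2,\qquad
\gamma_2=\frac1{p_1}-\tau_1-\frac1{p_2}+\frac{p_1\tau_1}{p_2},
\end{equation}
and $p_1\tau_1$ is read as $1$ if $p_1=\infty$. We introduce the abbreviations
\[
\sigma_i:=d\Big(\frac1{p_i}-\tau_i\Big)\ge0,\qquad
\theta:=\min\Big\{1,\frac{p_1}{p_2}\Big\},\qquad
\mu:=\min\{\sigma_2,\theta\sigma_1\}.
\]
Note that \eqref{range} excludes $p_1=p_2=\infty$. We have $d\gamma_1=\sigma_1-\sigma_2$ and $d(\gamma_2)_+=(1-\theta)\sigma_1$. The limiting case is therefore
\begin{equation}\label{limit}
s_1-s_2=d\gamma=\sigma_1-\mu .
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{range} and \eqref{limit}. Then $\id_\tau:\bte(\Omega)\hookrightarrow\btz(\Omega)$ is continuous if, and only if,
\begin{equation}\label{crit}
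\sigma_2<\theta\sigma_1\qquad\text{or}\qquad\frac1{q_2}\le\frac\theta{q_1}.
\end{equation}
\end{theorem}

\begin{proof}
We fix one wavelet system for both spaces.

\emph{Step 1. Normalisation.} Given a sequence $\lambda$, put $v_j:=2^{j(s_1-\sigma_1)}\lambda_j$. For $P\in\cQ_k$ and $j\ge k_+$, denote the terms of the two quasi-norms \eqref{seqnorm} by $X_j(P)$ and $Y_j(P)$. By \eqref{limit},
\begin{align*}
X_j(P)&:=|P|^{-\tau_1}2^{js_1}\|\lambda_j\mid L_{p_1}(P)\|=2^{(j-k)\sigma_1}M_{p_1}(v_j,P),\\
Y_j(P)&:=|P|^{-\tau_2}2^{js_2}\|\lambda_j\mid L_{p_2}(P)\|=2^{j\mu-k\sigma_2}M_{p_2}(v_j,P).
\end{align*}
Thus
\[
\|\lambda\mid\sbte\|=\sup_P\|X(P)\mid\ell_{q_1}\|,\qquad\|\lambda\mid\sbtz\|=\sup_P\|Y(P)\mid\ell_{q_2}\| .
\]
Since $\tau_i\ge0$, neither $X_j(P)$ nor $Y_j(P)$ increases when $P$ is enlarged by a set on which $v_j$ vanishes. The proof rests on the inequality
\begin{equation}\label{key}
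M_{p_2}(v,P)\le M_{p_1}(v,P)^\theta\qquad\text{for }0\le v\le1 .
\end{equation}
For $p_1\ge p_2$ this is H\"older's inequality, for $p_1<p_2<\infty$ it follows from $v^{p_2}\le v^{p_1}$, and for $p_2=\infty$ it says that $v\le1$.

\medskip
\emph{Step 2. Sufficiency.} Let $g\in\bte(\rn)$. In $\lambda(g)$ replace by zero the coefficients of all $\psi_{e,Q}$ that vanish on $\Omega$, and call the result $\lambda$. The wavelet series with coefficients $\lambda$ agrees with $g$ on $\Omega$, and $\|\lambda\mid\sbte\|\lesssim\|g\mid\bte(\rn)\|$. By Proposition~\ref{wav} and homogeneity, it is enough to show that $\|\lambda\mid\sbte\|\le1$ implies $\|\lambda\mid\sbtz\|\lesssim1$.

All $v_j$ vanish outside $[-2^L,2^L)^d$, with $L\in\mathbb N$ depending only on $\Omega$ and the wavelets. A larger dyadic cube meets this set in one cube of $\cQ_{-L}$ or not at all. So by Step~1 we need only consider $P\in\cQ_k$ with $k\ge-L$.

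For $Q\in\cQ_j$ the value of $v_j$ on $Q$ is $X_j(Q)\le1$. Hence \eqref{key} applies and gives
\begin{equation}\label{est}
Y_j(P)\le2^{-k(\sigma_2-\mu)}\;2^{-(j-k)(\theta\sigma_1-\mu)}\;X_j(P)^\theta,\qquad j\ge k_+ .
\end{equation}
The first factor is at most $2^{L\sigma_2}$, and the other two are at most $1$. If $\sigma_2<\theta\sigma_1$, then the second factor decays geometrically in $j-k$. If $1/q_2\le\theta/q_1$, then the third factor has $\ell_{q_2}$-quasi-norm at most $1$: for $\theta>0$ use $\ell_{q_1}\hookrightarrow\ell_{\theta q_2}$, and for $\theta=0$ note that $q_2=\infty$. In either case $\|Y(P)\mid\ell_{q_2}\|\lesssim1$ uniformly in $P$.

\medskip
\emph{Step 3. Necessity.} Suppose that \eqref{crit} fails. Then $\mu=\theta\sigma_1\le\sigma_2$, and there is a number $\beta>1/q_1$ with $\theta\beta<1/q_2$. Put
\[
m_j:=j^{-\beta}2^{-j\sigma_1}\le1,\qquad j\in\mathbb N .
\]
Fix $R\in\cQ_\nu$, $\nu\ge1$, such that $\supp\psi_{1,Q}\subset\Omega$ for all dyadic $Q\subset R$. For $j\ge j_0$, with some $j_0\ge\nu$, we shall choose functions $v_j\ge0$ which vanish outside $R$, are constant on the cubes of $\cQ_j$, and satisfy
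\begin{equation}\label{goal}
\sup_{P\subset R}\|X(P)\mid\ell_{q_1}\|<\infty\qquad\text{and}\qquad M_{p_2}(v_j,R)\gtrsim m_j^\theta .
\end{equation}
Here $v_j=0$ for $j<j_0$.

This will finish the proof. Indeed, let $\lambda_{1,Q}$ be the value of $2^{j(\sigma_1-s_1)}v_j$ on $Q\in\cQ_j$, and let all other coefficients be zero. By Step~1, cubes $P\not\subset R$ do not increase the supremum in \eqref{goal}. So $\lambda\in\sbte$, and its wavelet series $g$ belongs to $\bte(\rn)$. On the other hand,
\[
Y_j(R)\gtrsim2^{j\theta\sigma_1}m_j^\theta=j^{-\theta\beta},\qquad j\ge j_0,
\]
so $\lambda\notin\sbtz$. If some $h\in\btz(\rn)$ agreed with $g$ on $\Omega$, then by Remark~\ref{local} the sequence $\lambda(h)\in\sbtz$ would coincide with $\lambda$ wherever $\lambda$ is non-zero. This would force $\lambda\in\sbtz$. Hence $g|_\Omega$ lies in $\bte(\Omega)$ but not in $\btz(\Omega)$.

To obtain \eqref{goal} we take functions for which \eqref{key} is an equality.

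\smallskip
\emph{Substep 3.1.} If $\theta=1$, let $v_j=m_j\chi_R$ for $j\ge j_0=\nu$. Then $X_j(P)\le j^{-\beta}$ for $P\subset R$, and $M_{p_2}(v_j,R)=m_j$. This gives \eqref{goal}.

\smallskip
\emph{Substep 3.2.} Let $\theta<1$, that is, $p_1<p_2$. Then $\tau_1>0$, for otherwise $\tau_2>0$ and $\sigma_2<d/p_2=\theta\sigma_1$. Let $n_j$ be the largest integer with $2^{(n_j-j)d}\le m_j^{p_1}$. We have $n_j\le j$, and $n_j\to\infty$ because
\[
2^{jd}m_j^{p_1}=j^{-\beta p_1}2^{jdp_1\tau_1}\to\infty .
\]
Choose $j_0$ such that $n_j\ge\nu$ for $j\ge j_0$. In each subcube of $R$ belonging to $\cQ_{n_j}$ select one cube of $\cQ_j$. Let $E_j$ be the union of the selected cubes, and put $v_j=\chi_{E_j}$.

Let $P\subset R$, $P\in\cQ_k$, $k\le j$. If $k\le n_j$, then $|E_j\cap P|/|P|=2^{(n_j-j)d}\le m_j^{p_1}$. If $k>n_j$, then $P$ contains at most one selected cube, so $|E_j\cap P|/|P|\le2^{-(j-k)d}$. Consequently
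\[
X_j(P)\le2^{(j-k)\sigma_1}\max\big\{m_j,\,2^{-(j-k)d/p_1}\big\}\le\max\big\{j^{-\beta},\,2^{-(j-k)d\tau_1}\big\}.
\]
The right-hand side is bounded in $\ell_{q_1}$, as a sequence in $j\ge k$, uniformly in $k$. Finally, the maximality of $n_j$ gives
\[
M_{p_2}(v_j,R)=2^{(n_j-j)d/p_2}\ge2^{-d/p_2}m_j^\theta .
\]
So \eqref{goal} holds in this case too.
\end{proof}

We now translate the criterion into the form of \cite[Theorem~4.9]{GHS}.

\begin{corollary}\label{orig}
Assume \eqref{range} and \eqref{limit}, with $q_i<\infty$ if $\tau_i=1/p_i$, $i=1,2$.
\begin{itemize}
\item[\upshape\bfseries(i)] Each of the following conditions implies that \eqref{emb} is continuous:
\begin{align}
&\gamma=\gamma_1>0\quad\text{and}\quad\frac{\tau_1}{p_2}<\frac{\tau_2}{p_1};\label{A}\\
&\gamma=\gamma_2>0\quad\text{and}\quad q_1\le\frac{p_1}{p_2}\,q_2;\label{B}\\
&s_1=s_2\quad\text{and}\quad q_1\le\min\Big\{1,\frac{p_1}{p_2}\Big\}q_2.\label{C}
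\end{align}
\item[\upshape\bfseries(ii)] Let $\gamma=0$ or $\gamma=\gamma_2>0$. If \eqref{emb} is continuous, then $q_1\le\theta q_2$, and in particular $q_1\le q_2$.
\item[\upshape\bfseries(iii)] If \eqref{emb} is continuous for all $q_1,q_2$, the other parameters being fixed, then \eqref{A} holds.
\end{itemize}
\end{corollary}

\begin{proof}
The inequalities $\gamma_1>0$ and $\tau_1/p_2<\tau_2/p_1$ mean that $\sigma_2<\sigma_1$ and $\sigma_2/p_1<\sigma_1/p_2$. Together they are equivalent to $\sigma_2<\theta\sigma_1$, and then $\gamma=\gamma_1$ by \eqref{limit}. So \eqref{A} is the first alternative in \eqref{crit}. The second alternative reads $q_1\le\theta q_2$; note that $q_2<\infty$ here if $\theta=0$. It is implied by \eqref{C}, and also by \eqref{B}, since $\gamma_2>0$ forces $p_1<p_2$. This proves (i).

In (ii) we have $d\gamma=0$ or $d\gamma=(1-\theta)\sigma_1$. By \eqref{limit}, $\sigma_2\ge\mu\ge\theta\sigma_1$, so the second alternative must hold. For (iii) take $q_2<q_1<\infty$, which rules out the second alternative.
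\end{proof}

\begin{remark}\label{endpoint}
In \cite{GHS} the last inequality in \eqref{A} is written as $p_1\tau_1<p_2\tau_2$. For $p_2<\infty$ the two conditions agree. For $p_2=\infty$, the convention $p_2\tau_2=1$ adopted there would assert the embedding for $0<\tau_1<1/p_1$ and arbitrary $q_1,q_2$. By Theorem~\ref{main} it then holds only for $q_2=\infty$.

The failure can also be seen from the classical theory. With $u=d/\sigma_1$, H\"older's inequality gives $B^{s_1}_{u,q_1}\hookrightarrow\bte$, whereas $B^{s_1}_{u,q_1}(\Omega)\hookrightarrow B^{s_1-d/u}_{\infty,q_2}(\Omega)$ requires $q_1\le q_2$. So the condition has to be read as in \eqref{A}, which is the form used in \cite{YHSY}. With this reading, Corollary~\ref{orig} contains every assertion of \cite[Theorem~4.9]{GHS}, and part (ii) closes the gap described in \cite[Remark~4.10]{GHS}.
\end{remark}

\begin{remark}
The test sequences in \cite{GHS} multiply a fixed pattern of coefficients at level $j$ by a number $a_j$. Both quasi-norms then see the factor $a_j$, and one obtains $q_1\le q_2$. In Substep~3.2 the coefficients keep their maximal size and the pattern is thinned out by the factor $a_j^{p_1}$, where $a_j=j^{-\beta}$. The source space sees $a_j$, but the target space sees $a_j^{p_1/p_2}$. There is room for this thinning only when $\tau_1>0$, which is why the classical condition for $\tau_1=\tau_2=0$ is different.
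\end{remark}

We conclude with the case of $\rn$, where the same proof applies.

\begin{corollary}
Assume \eqref{range}, $\sigma_2\le\theta\sigma_1$ and $s_1-s_2=\sigma_1-\sigma_2$. Then $\bte(\rn)\hookrightarrow\btz(\rn)$ if, and only if, \eqref{crit} holds.
\end{corollary}

\begin{proof}
Here $\mu=\sigma_2$, so \eqref{limit} holds and the first factor in \eqref{est} equals $1$ for every $k\in\mathbb Z$. Step~2 therefore applies to $\lambda(g)$ itself, without discarding any coefficients. Conversely, an embedding on $\rn$ restricts to an embedding on a ball, where Theorem~\ref{main} applies.
\end{proof}

\end{document}
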